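\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\discr}{discr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zn}[1]{\Z/#1\Z}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title{Root lattices and abelian symplectic actions on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbagnati and Sarti determined the invariant sublattice of the K3 lattice,
and its orthogonal complement, for each of the fourteen finite abelian groups
of symplectic automorphisms. We give a short proof of their result which needs
no computer. Ten groups are treated with one lemma of linear algebra, and the
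other four with one computation on a Kummer surface.
\end{abstract}

\maketitle

\section{Introduction}

A group acts symplectically on a complex K3 surface $X$ if it fixes a non-zero
holomorphic 2-form. By the work of Nikulin \cite{N1}, the non-trivial finite
abelian groups $G$ with a faithful action of this kind are
\begin{equation}\label{list}
\begin{array}{l}
\Zn{n}\ \ (2\le n\le 8),\qquad (\Zn2)^i\ \ (i=2,3,4),\\[2pt]
\Zn2\times\Zn4,\quad \Zn2\times\Zn6,\quad (\Zn3)^2,\quad (\Zn4)^2,
\end{array}
\end{equation}
and the group determines the action on $\Lambda=H^2(X,\Z)$ up to isometry. So
two lattices are attached to $G$: the invariant lattice $\Lambda^G$ and its
orthogonal complement $\Omega_G$.

Morrison \cite{Mo} found them for an involution. Garbagnati and Sarti treated
the odd primes in \cite{GS1} and completed the list in
\cite[Proposition 6.1]{GS2}, where they also show that $\Omega_G$ is generated
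by vectors of square $-4$. For each group they choose a Weierstrass equation,
construct a basis of $\Lambda$ and calculate orthogonal complements and
discriminant groups, partly by machine. Hashimoto \cite{Ha} obtains these
lattices, and those of the non-abelian groups, from the Niemeier lattices, and
the $\Omega_G$ also occur in the classification of H\"ohn and Mason \cite{HM}
inside the Leech lattice. Both papers rely on computer algebra. For the groups
of order four see also \cite{P1,P2}, and for a cohomological approach to the
discriminants see \cite{Ga,Wh}.

Here we prove the result of Garbagnati and Sarti for all fourteen groups
(Theorem \ref{main}). We keep their idea of letting $G$ act by the torsion
sections of an elliptic fibration. If $NS(X)=W\oplus U$ and $G$ is transitive
on the components of each fiber, then averaging over $G$ gives at once
$$\Omega_G\simeq\{x\in W\mid \chi\cdot x\in\Z\}$$
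for an explicit rational vector $\chi$. Lemma \ref{key} computes the
orthogonal complement of any lattice defined by such a congruence. For six
groups $W$ is itself cut out by congruences from a sublattice of
$E_8\oplus E_8$, and the same lemma leads to the formula
$$\Lambda^G\simeq K^{\oplus2}\oplus U(m)\oplus U(n)\oplus
\begin{bmatrix}0&n\\ n&2n/m\end{bmatrix},\qquad G=\Zn m\times\Zn n,\ \ m\mid n,$$
where $K$ is $A_2$, $A_1$ or $0$. For four more groups the transcendental
lattice has rank two and we glue it to $W$ by hand. No equation of a surface
and no theorem on uniqueness in a genus is needed.

Several ingredients come from earlier work. The fiber configurations are those
of \cite{Sm} and \cite{GS2}. The congruence defined by $\chi$ goes back to the
constructions of the Leech lattice in \cite[Chapter 24]{CS}. Under the name
Construction B it is used in \cite{LS,BLS} to describe the coinvariant lattices
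of certain isometries of the Leech lattice. The map in Lemma \ref{key} is an
Eichler transformation, known for twisted K3 surfaces as the shift by a
$B$-field (cf.\ \cite[Proposition 4.7]{Hu}). The lattices $E_k\oplus E_k$ are
associated with the cyclic groups of order $3,4,5,6$ in the study of string
dualities \cite{dB}. Finally, the use of Kummer surfaces for $(\Zn2)^i$ is due
to Garbagnati \cite{Ga}, whose cases we treat simultaneously.

Section \ref{basic} contains the results we quote and the lemma. In Section
\ref{torsion} we express $\Omega_G$ and $\Lambda^G$ in terms of the fibration.
Sections \ref{kummer}, \ref{double} and \ref{rest} deal with four, six and four
groups respectively, and the last of them ends with the theorem. The Appendix
compares our normal forms with three Gram matrices printed in \cite{GS2}.

\section{Basic facts}\label{basic}

The root lattices $A_k$, $D_k$, $E_k$ are taken \emph{negative} definite. For a
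lattice $N$ we write $N_\Q=N\otimes\Q$, $N^\vee$ for the dual and $N(k)$ for
$N$ with the form multiplied by $k$. The hyperbolic plane $U$ has the basis
$e,f$ with $e^2=f^2=0$ and $e\cdot f=1$. If $N$ is primitive and non-degenerate
in a unimodular lattice $L$, then the orthogonal projection $L\to N^\vee$ is
onto, and $N$ and $N^\perp$ have isomorphic discriminant groups
\cite[\S1.6]{N2}. Note that $\Omega_G$ consists of the classes whose average
over $G$ is zero.

\begin{theorem}[\cite{N1}]\label{unique}
Any two faithful symplectic actions of a finite abelian group on K3 surfaces
induce isometric actions on the second integral cohomology. The group acts
trivially on the transcendental lattice.
\end{theorem}

It is therefore enough to study one surface for each group. Our surfaces come
from the next two standard statements. The first combines the surjectivity of
the period map \cite[Corollary 1.9]{Mo} with \cite[Lemma 2.1]{Ko} and
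\cite[Theorem 1.3]{Sh}; see also \cite[\S7]{Sm}.

\begin{theorem}\label{elliptic}
Let $W$ be a primitive negative definite sublattice of an even unimodular
lattice $L$ of signature $(2,18)$. Let $R$ be the span of the roots of $W$, with
a chosen set of simple roots. There exist an elliptic K3 surface $X$ and an
identification $H^2(X,\Z)=L\oplus U$ such that $NS(X)=W\oplus U$, the fiber has
class $e$ and the zero section has class $f-e$. The reducible fibers correspond
to the irreducible summands of $R$, and their components which miss the zero
section are the simple roots. Projection to $W$ identifies the Mordell--Weil
group with $W/R$.
\end{theorem}

\begin{theorem}[{\cite[VIII.5]{BHPV}, \cite[\S4.1]{Ga}}]\label{km}
Let $X$ be the Kummer surface of an abelian surface $A$, and let $\Theta_p$,
$p=(p_1,\dots,p_4)\in V=A[2]=\mathbb F_2^4$, be its sixteen disjoint exceptional
curves. The smallest primitive sublattice of $\Lambda$ containing them is
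$$\Pi=\Big\{\tfrac12\sum x_p\Theta_p\ \Big|\ x_p\in\Z,\ \text{the function }
p\mapsto x_p\bmod2\text{ is affine}\Big\}.$$
The lattice $\Pi^\perp\simeq U(2)^{\oplus3}$ is the image of $H^2(A,\Z)$. It has
a basis $u_{jk}$, $1\le j<k\le4$, in which two vectors have product $2$ if their
pairs of indices are complementary and $0$ otherwise, and such that $\Lambda$ is
generated by $\Pi\oplus\Pi^\perp$ and the classes
$$\gamma_{jk}=\tfrac12\Big(u_{jk}+\sum_{p_j=p_k=0}\Theta_p\Big).$$
\end{theorem}

The following lemma is our main tool.

\begin{lemma}\label{key}
Let $N$ be a primitive non-degenerate sublattice of an even unimodular lattice
$L$, with orthogonal complement $T$. Let $\omega\in N_\Q$, let $d$ be the least
positive integer with $d\omega\in N^\vee$, and put
$N_\omega=\{x\in N\mid\omega\cdot x\in\Z\}$. Then
$$\iota(x)=x-(\omega\cdot x)e$$
defines a primitive embedding of $N_\omega$ in $L\oplus U$. There is $t\in T_\Q$
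with $d\omega+t\in L$. For any such $t$, the orthogonal complement of
$\iota(N_\omega)$ is $T+\Z e+\Z h$, where $h=d(\omega+e+f)+t$. One has
$$e^2=e\cdot y=0,\quad e\cdot h=d,\quad h^2=d^2(\omega^2+2)+t^2,\quad
h\cdot y=t\cdot y\qquad(y\in T).$$
\end{lemma}

\begin{proof}
The map $\iota$ is isometric on $N_\Q$, because $e$ is isotropic and orthogonal
to $L$. The integral points of $\iota(N_\Q)$ are exactly those of
$\iota(N_\omega)$, so the embedding is primitive. A vector $z+\alpha e+\beta f$,
with $z\in L$ and $\alpha,\beta\in\Z$, is orthogonal to $\iota(N_\Q)$ if and only
if the projection of $z$ to $N_\Q$ is $\beta\omega$. Since $L$ projects onto
$N^\vee$, such a $z$ exists precisely when $d\mid\beta$, and it is unique modulo
$T$. This gives $t$ and the generators. The products follow from the definition
of $h$.
\end{proof}

\section{Torsion sections and the lattices $\Omega_G$}\label{torsion}

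Let $R=\bigoplus_iA_{n_i-1}$, $n_i\ge2$, with simple roots $C^{(i)}_j$,
$0<j<n_i$, numbered along the Dynkin diagrams. An element of
$R^\vee/R=\bigoplus_i\Zn{n_i}$ is written as a \emph{word} $c=c_1c_2\ldots$ with
$0\le c_i<n_i$. A shortest vector in the coset $c$ is the vector $\varpi_c$ whose
product with $C^{(i)}_j$ is $1$ for $j=c_i$ and $0$ otherwise. We have
(cf.\ \cite[Chapter 4, \S6]{CS})
\begin{equation}\label{words}
-\varpi_c^2=\nu(c):=\sum_i\frac{c_i(n_i-c_i)}{n_i},\qquad
\varpi_c\cdot\varpi_{c'}\equiv\sum_i\frac{c_ic'_i}{n_i}\pmod\Z .
\end{equation}

\begin{defi}\label{code}
A subgroup $G\subset R^\vee/R$ of exponent $n$ is an \textbf{admissible code} if
\begin{itemize}
\item[(a)] $\nu(g)=4$ for every non-zero $g\in G$;
\item[(b)] $G$ maps onto each factor $\Zn{n_i}$;
\item[(c)] $n_i=n$ for at least two indices $i$.
\end{itemize}
We denote by $W\subset R^\vee$ the preimage of $G$, and by $\chi\in R_\Q$ the
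vector with $\chi\cdot C^{(i)}_j=1/n_i$ for all $i$ and $0<j<n_i$.
\end{defi}

By (a), $W$ is an even lattice and all its roots lie in $R$. By (b), each $n_i$
divides $n$, and the entry $g_i$ takes every value equally often as $g$ runs
through $G$. Comparing products with the simple roots, we get
\begin{equation}\label{average}
\chi=\frac1{|G|}\sum_{g\in G}\varpi_g .
\end{equation}
The $i$-th component of $n\chi$ is $n/n_i$ times the sum of the fundamental
weights of $A_{n_i-1}$. So $n\chi$ lies in $R^\vee$, and its word $\kappa$ is
given by
\begin{equation}\label{kappa}
\kappa_i\equiv n(n_i-1)/2\pmod{n_i}.
\end{equation}
In particular $\kappa=0$ when $n$ is odd.

\begin{prop}\label{general}
Let $G$ be an admissible code. Suppose that $W$ is primitively embedded in an
even unimodular lattice $L$ of signature $(2,18)$, with orthogonal complement
$T$. Then $G$ acts faithfully and symplectically on a K3 surface, and:
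\begin{itemize}
\item[1)] $\Omega_G\simeq W_\chi=\{x\in W\mid\chi\cdot x\in\Z\}$.
\item[2)] There is $t\in T_\Q$ with $n\chi+t\in L$. For any such $t$ we have
$\Lambda^G=T+\Z e+\Z h$, where
$$e^2=e\cdot y=0,\quad e\cdot h=n,\quad h^2=\frac{2n^2}{|G|}+t^2,\quad
h\cdot y=t\cdot y\qquad(y\in T).$$
\item[3)] $\Omega_G$ is generated by vectors of square $-4$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X$ be given by Theorem \ref{elliptic}. Its Mordell--Weil group is $G$, which
acts faithfully and symplectically by translations. The $i$-th reducible fiber
has components $C_0^{(i)},\dots,C^{(i)}_{n_i-1}$, whose sum is $e$. The section
$s_g$ corresponding to $g$ meets one component of each fiber, so its projection
to $W$ is some $\varpi_c$, and necessarily $c=g$. Thus $s_g$ meets
$C^{(i)}_{g_i}$, and translation by $g$ sends $C^{(i)}_0$ to $C^{(i)}_{g_i}$.

1) By (b) the group is transitive on the components of each fiber, so the average
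of $C^{(i)}_j$ is $e/n_i$. Hence $(\Omega_G)_\Q$ contains the classes
$C^{(i)}_j-e/n_i$, and with them the space
$$\{x-(\chi\cdot x)e\mid x\in W_\Q\}.$$
On the other hand $T$, $e$ and $\sum_gs_g$ are invariant and span a space of
dimension $22-\rank W$. So the displayed space is all of $(\Omega_G)_\Q$. In the
notation of Lemma \ref{key}, with $N=W$ and $\omega=\chi$, this means
$\Omega_G=\iota(W_\chi)$.

2) Let $g\ne0$. From $s_g\cdot e=1$, $s_g^2=-2$ and $\varpi_g^2=-4$ we find
$s_g=\varpi_g+e+f$. The class
\begin{equation}\label{sections}
s_g-s_0=\varpi_g+2e
\end{equation}
has average zero, so $\chi\cdot\varpi_g=-2$ by 1). Since $R$ and the $\varpi_g$
generate $W$, it follows that $\chi\cdot W=\frac1n\Z$. Moreover \eqref{average}
gives $\chi^2+2=2/|G|$. Now apply Lemma \ref{key} with $d=n$.

3) Let $\Omega'$ be the span of the vectors of square $-4$ in $\Omega_G$. A sum of
$k$ consecutive components of the $i$-th fiber, $0<k<n_i$, has square $-2$ and
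average $(k/n_i)e$. Two such sums which lie in different fibers and have the same
average are therefore congruent modulo $\Omega'$. By (c), the components of all
the fibers with $n_i=n$ are congruent to one of them, say $C$. A component of any
other reducible fiber is then congruent to $(n/n_i)C$.

The classes \eqref{sections} belong to $\Omega'$, and modulo these classes every
$x\in\Omega_G\subset W+\Z e$ is an integral combination of components. Hence
$x\equiv kC$ modulo $\Omega'$ for some $k\in\Z$. Taking averages gives $k=0$.
\end{proof}

\section{The cases $G=(\Zn2)^i$}\label{kummer}

We use the notation of Theorem \ref{km}. The translations by $V$ act
symplectically on $X$. They permute the curves $\Theta_p$ and act trivially on
$\Pi^\perp$. For $1\le i\le4$ put $l=4-i$ and
$G=\{p\in V\mid p_1=\dots=p_l=0\}\simeq(\Zn2)^i$.

\begin{prop}\label{two}
The lattice $\Omega_G$ consists of the vectors $\frac12\sum x_p\Theta_p\in\Pi$ for
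which the sum of the $x_p$ over each coset of $G$ is zero. It is generated by
vectors of square $-4$. Moreover
$$\Lambda^G\simeq U^{\oplus r}\oplus U(2)^{\oplus(3-r)}\oplus\Pi^G,\qquad
r=\tbinom l2,$$
and $\Pi^G$ is $E_8(2)$, $D_4(2)$, $\langle-4\rangle^{\oplus2}$,
$\langle-8\rangle$ for $i=1,2,3,4$ respectively.
\end{prop}

\begin{proof}
Since $\Pi^\perp$ is invariant, $\Omega_G$ is the set of vectors of $\Pi$ with
average zero. This is the first claim.

Call a subset of $V$ \emph{even} if it meets every coset of $G$ in an even number
of points. If $S$ is an even affine hyperplane, then for a suitable choice of
signs $\frac12\sum_{p\in S}\pm\Theta_p$ lies in $\Omega_G$, and it has square
$-4$. For any vector of $\Omega_G$ the set $\{p\mid x_p\text{ odd}\}$ is even,
and it is empty, a hyperplane or $V$. The set $V$ is the disjoint union of two
even hyperplanes: take two parallel ones which are stable under some non-zero
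$g\in G$. So after subtracting at most two of the above vectors, all the $x_p$
are even. What remains is an integral combination of the classes
$\Theta_p-\Theta_{p+g}$, $0\neq g\in G$, which have square $-4$.

Write a class of $\Lambda$ as $z+\sum c_{jk}\gamma_{jk}$, with
$z\in\Pi\oplus\Pi^\perp$ and $c_{jk}\in\{0,1\}$. Its projection to $\Pi_\Q$ is
$\frac12\sum x_p\Theta_p$, where $x_p\bmod 2$ is $\sum c_{jk}p_jp_k$ plus an
affine function. If the class is invariant, this function depends only on
$p_1,\dots,p_l$, so $c_{jk}=0$ for $k>l$. The $r$ classes $\gamma_{jk}$ with
$k\le l$ are invariant. Therefore they generate $\Lambda^G$ together with
$\Pi^G\oplus\Pi^\perp$.

Let $I$ be the span of the $r$ vectors $u_{j'k'}$ indexed by the complements of
these pairs $jk$. All the complements contain the index $4$, so $I$ is totally
isotropic. Together with the $r$ classes $\gamma_{jk}$ it spans an even lattice
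with Gram matrix $\mat{0&\mathrm{Id}\\ \mathrm{Id}&*}$, that is, a copy of
$U^{\oplus r}$. This copy splits off $\Lambda^G$, and its complement is isometric
to $(I^\perp\cap\Lambda^G)/I\simeq U(2)^{\oplus(3-r)}\oplus\Pi^G$.

Finally, $\Pi^G$ is the lattice of functions $x\colon V/G\to\Z$ which are affine
modulo $2$, with the form $-2^{i-1}\sum x^2$. For $i=1$ the affine functions form
the Hamming code of length $8$, and we get $E_8(2)$. For $i=2$ the condition says
that $\sum x$ is even, and we get $D_4(2)$. For $i=3,4$ there is no condition.
\end{proof}

\section{Six groups obtained from two copies of $E_8$}\label{double}

Each row of the following table gives a lattice $R_0=\bigoplus A_{n_i-1}$ and a
subgroup $G\subset R_0^\vee/R_0$. We list all its non-zero words up to sign, with
generators in bold.
$$
\begin{array}{c|l|l|c|c}
G&(n_i)&\text{words}&W_0&K\\ \hline
\Zn3&3,3,3&\mathbf{111}&E_6&A_2\\
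\Zn4&4,4,2&\mathbf{111},\ 220&E_7&A_1\\
\Zn5&5,5&\mathbf{12},\ 24&E_8&0\\
\Zn6&6,3,2&\mathbf{111},\ 220,\ 301&E_8&0\\
\Zn2\times\Zn4&4,2,4,2&\mathbf{1011},\ \mathbf{0121},\ 1130,\ 2020,\ 2101&E_8&0\\
(\Zn3)^2&3,3,3,3&\mathbf{1011},\ \mathbf{0112},\ 1120,\ 1202&E_8&0
\end{array}
$$
All these words have $\nu=2$, so the preimage $W_0\subset R_0^\vee$ of $G$ is a
root lattice. It has rank $6$, $7$ or $8$, and $|\discr W_0|=\prod n_i/|G|^2$ is
$3$, $2$ or $1$ respectively. Hence $W_0$ is as shown. It embeds primitively in
$E_8$ with orthogonal complement $K$.

Put $R=R_0\oplus R_0$. The doubled words $(g,g)$, $g\in G$, form an admissible
code, whose lattice is
$$W=\{(x,y)\in W_0\oplus W_0\mid x\text{ and }y\text{ have the same word}\}.$$
Let $n=n_1$ be the exponent of $G$ and let $m=|G|/n$.

\begin{prop}\label{six}
For these six groups $\Omega_G\simeq W_\chi$, this lattice is generated by vectors
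of square $-4$, and
$$\Lambda^G\simeq K^{\oplus2}\oplus U(m)\oplus U(n)\oplus
\begin{bmatrix}0&n\\ n&2n/m\end{bmatrix}.$$
If $G$ is cyclic, the last summand is $U(n)$.
\end{prop}

\begin{proof}
For $i=1,2$ let $\lambda_i\in R_0^\vee$ be the vector $\varpi_c$ of the word $c$
with $c_i=1$ and all other entries $0$. Put $\omega_i=(\lambda_i,-\lambda_i)$.
If $x,y\in W_0$ have words $g,g'$, then by \eqref{words}
$$\omega_i\cdot(x,y)\equiv\frac{g_i-g_i'}{n_i}\pmod\Z,\qquad
\omega_i^2+2=\frac2{n_i},\qquad n_i\omega_i\in R.$$
Apply Lemma \ref{key} to $W_0^{\oplus2}\subset E_8^{\oplus2}$ and $\omega_1$. Here
$d=n$ and we may take $t=0$. Thus $h^2=2n$, and $e,h-e$ is a standard basis of
$U(n)$. We obtain a primitive embedding in $E_8^{\oplus2}\oplus U$ of the lattice
$N\supset R$ of the pairs with $g_1=g_1'$. Its complement is
$K^{\oplus2}\oplus U(n)$.

If $G$ is cyclic, a word of $G$ is determined by its first entry. So $N=W$, and we
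simply add one more summand $U=U(m)$ to the ambient lattice. Otherwise
$g\mapsto(g_1,g_2)$ is an isomorphism $G\to\Zn n\times\Zn m$. Then
$N_{\omega_2}=W$, and we apply the lemma again, to $N$ and $\omega_2$, with $d=m$
and $t=0$. In both cases $W$ is primitively embedded in
$L=E_8^{\oplus2}\oplus U^{\oplus2}$, with complement
$$T\simeq K^{\oplus2}\oplus U(m)\oplus U(n).$$

By \eqref{kappa}, the word $\kappa$ is zero if $n$ is odd, and it is $n/2$ times
the doubled first generator if $n$ is even. Hence $n\chi\in W$, and Proposition
\ref{general} applies with $t=0$.
\end{proof}

\section{The remaining cases}\label{rest}

For the last four groups $R$ has rank $18$. The table gives a code $G$, a positive
definite lattice $T$ with basis $a,b$, and one or two \emph{glue vectors} in
$R^\vee\oplus T^\vee$.
{\small
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|c|l}
G&(n_i)&\text{generators}&T&\text{glue vectors}\\ \hline
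\Zn7&7,7,7&123&\mat{4&1\\1&2}&\varpi_{260}+\frac{2a-b}7\\
\Zn8&8,8,4,2&1311&\mat{2&0\\0&4}&
 \varpi_{4001}+\frac a2,\ \varpi_{2030}+\frac b4\\
\Zn2\times\Zn6&6,6,6,2,2,2&114110,\ 033011&\mat{2&0\\0&6}&
 \varpi_{333000}+\frac a2,\ \varpi_{240111}+\frac b6\\
(\Zn4)^2&4,4,4,4,4,4&103112,\ 013233&\mat{4&0\\0&4}&
 \varpi_{111000}+\frac a4,\ \varpi_{000111}+\frac b4
\end{array}
$$}

These codes are admissible. Conditions (b) and (c) are visible in the table. For
(a) we list the non-zero words up to sign. In the first row they are
$123,246,362$, and in the second $1311,2620,3131,4400$. In the third they arise
from $114110$, $222000$, $033011$ by permuting the two triples of entries
simultaneously. In the fourth they are
$$103112,\quad 013233,\quad 112301,\quad 130323,\quad 121130,\quad 211013,$$
each with four odd entries, one $2$ and one $0$, and their multiples by $2$. In
every case $\nu=4$.

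\begin{prop}\label{four}
For these four groups $\Omega_G\simeq W_\chi$, and this lattice is generated by
vectors of square $-4$. If $G=\Zn n$, $n=7,8$, then $\Lambda^G\simeq U(n)\oplus T$.
For $\Zn2\times\Zn6$ and $(\Zn4)^2$ the lattice $\Lambda^G$ is, respectively,
$$M_{2,6}=\begin{bmatrix}0&6&0&0\\6&0&-3&0\\0&-3&6&6\\0&0&6&8\end{bmatrix},\qquad
M_{4,4}=\begin{bmatrix}4&6&0&0\\6&4&6&4\\0&6&4&0\\0&4&0&0\end{bmatrix},$$
with discriminant group $\Zn3\oplus(\Zn{12})^2$, respectively
$(\Zn2)^2\oplus(\Zn8)^2$.
\end{prop}

\begin{proof}
By \eqref{words} the glue vectors have square $-4$ in the third row and $-2$ in
the others. Their products with each other and with the $\varpi_g$, for $g$ a
generator, are integers. So together with $W\oplus T$ they generate an even
lattice $L$ of signature $(2,18)$.

In the four rows both $\discr W=\prod n_i/|G|^2$ and $\discr T$ are equal to
$\delta=7,8,12,16$. Thus $[L:W\oplus T]^2\cdot|\discr L|=\delta^2$. The projection
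$L/(W\oplus T)\to T^\vee/T$ is onto, so the index is at least $\delta$. It follows
that $L$ is unimodular and that this projection is injective, which means that $W$
is primitive. The complement of $W$ contains $T$ and has discriminant $\delta$, so
it equals $T$. Hence Proposition \ref{general} applies.

By \eqref{kappa} the word $\kappa$ of $n\chi$ is
$$000,\qquad4400,\qquad333000+3\cdot240111,\qquad2\cdot111000+2\cdot000111$$
in the four rows. In the first two $\kappa\in G$, so we take $t=0$ and get
$\Lambda^G\simeq U(n)\oplus T$. In the last two the glue vectors show that we can
take $t=(a+b)/2$, which has square $2$. The Gram matrices in the basis $e,h,a,b$
are then
$$\begin{bmatrix}0&6&0&0\\6&8&1&3\\0&1&2&0\\0&3&0&6\end{bmatrix},\qquad
\begin{bmatrix}0&4&0&0\\4&4&2&2\\0&2&4&0\\0&2&0&4\end{bmatrix}.$$
They become $M_{2,6}$ in the basis $e,\ h+a-e,\ -b,\ a-b$ and $M_{4,4}$ in the
basis $a+e,\ h,\ b+e,\ e$.

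The two discriminant groups have order $n^2\delta=432$ and $256$. They are
generated by the dual basis $e^*,h^*,a^*,b^*$, with the rows of the Gram matrix as
relations. In the first group $h^*=-2a^*$, and the generators $2e^*-a^*+b^*$,
$a^*$, $e^*$ are killed by $3,12,12$. In the second the generators $h^*+2a^*$,
$2e^*+a^*+b^*$, $a^*$, $e^*$ are killed by $2,2,8,8$. Comparing orders finishes
the proof.
\end{proof}

We can now collect the results. In the fourth column below, $(k)^j$ stands for
$(\Zn k)^j$.

\begin{theorem}[Garbagnati--Sarti]\label{main}
Let $G$ be one of the groups \eqref{list}, acting faithfully and symplectically on
a K3 surface $X$, and let $\Lambda=H^2(X,\Z)$. For $G=(\Zn2)^i$ the lattice
$\Omega_G$ is the one described in Proposition \ref{two}. For the other groups it
is the lattice $W_\chi$ of the code given in Section \ref{double} or \ref{rest}.
It is even and negative definite, it has no vectors of square $-2$, and it is
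generated by vectors of square $-4$. The group $G$ acts trivially on
$\Omega_G^\vee/\Omega_G$. The invariants of $\Omega_G$, and the lattice
$\Lambda^G$, of rank $22-\rank\Omega_G$, are as follows.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
G&\rank\Omega_G&\discr\Omega_G&\Omega_G^\vee/\Omega_G&\Lambda^G\\ \hline
\Zn2&8&2^8&(2)^8&U^{\oplus3}\oplus E_8(2)\\
(\Zn2)^2&12&2^{10}&(2)^6(4)^2&U\oplus U(2)^{\oplus2}\oplus D_4(2)\\
(\Zn2)^3&14&2^{10}&(2)^6(4)^2&U(2)^{\oplus3}\oplus\langle-4\rangle^{\oplus2}\\
(\Zn2)^4&15&-2^9&(2)^6(8)&U(2)^{\oplus3}\oplus\langle-8\rangle\\ \hline
\Zn3&12&3^6&(3)^6&U\oplus U(3)^{\oplus2}\oplus A_2^{\oplus2}\\
\Zn4&14&2^{10}&(2)^2(4)^4&U\oplus U(4)^{\oplus2}\oplus A_1^{\oplus2}\\
\Zn5&16&5^4&(5)^4&U\oplus U(5)^{\oplus2}\\
\Zn6&16&6^4&(6)^4&U\oplus U(6)^{\oplus2}\\
\Zn2\times\Zn4&16&2^{10}&(2)^2(4)^4&U(2)\oplus U(4)\oplus\mat{0&4\\4&4}\\
(\Zn3)^2&16&3^6&(3)^4(9)&U(3)^{\oplus2}\oplus\mat{0&3\\3&2}\\ \hline
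\Zn7&18&7^3&(7)^3&U(7)\oplus\mat{4&1\\1&2}\\
\Zn8&18&8^3&(2)(4)(8)^2&U(8)\oplus\mat{2&0\\0&4}\\
\Zn2\times\Zn6&18&2^43^3&(3)(12)^2&M_{2,6}\\
(\Zn4)^2&18&2^8&(2)^2(8)^2&M_{4,4}
\end{array}
$$}
\end{theorem}

\begin{proof}
By Theorem \ref{unique} we may take for $X$ the surface used in Proposition
\ref{two}, \ref{six} or \ref{four}. These propositions give $\Lambda^G$ and the
generation by vectors of square $-4$. They also exhibit $\Omega_G$ as a sublattice
of the even negative definite lattice $\Pi$ or $W$. Since $\Lambda$ is unimodular,
the three middle columns are read off from the last one.

On each of these surfaces $\Omega_G\subset NS(X)$. If $x\in\Omega_G$ had square
$-2$, then $x$ or $-x$ would be effective by the Riemann--Roch theorem, and its
average could not be zero. Finally, any $y\in\Omega_G^\vee$ is the projection of
some $x\in\Lambda$. As $x-y$ is invariant, $gy-y=gx-x\in\Omega_G$ for all $g\in G$.
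\end{proof}

\begin{rem}
Together with the changes of basis in the Appendix, the theorem contains all of
\cite[Proposition 6.1]{GS2}. The lattice $E_8(-2)$ of that paper is our $E_8(2)$.
A separate remark there identifies five of the $\Omega_G$ with known dense
lattices, four of them by means of MAGMA. We neither use nor reprove those
identifications.
\end{rem}

\section{Appendix}

For $G=(\Zn2)^2$, $\Zn2\times\Zn4$ and $\Zn4$, the invariant lattice is given in
\cite{GS2} as $U(2)^{\oplus2}\oplus Q_{2,2}$, $Q_{2,4}$ and $Q_4$. The matrix
$Q_{2,2}$ is tridiagonal, with diagonal $(0,-2,-4,-4,-4,-8)$ and superdiagonal
$(1,2,2,2,4)$. The matrix $Q_{2,4}$ is tridiagonal, with diagonal
$(4,0,-64,0,80,0)$ and superdiagonal $(-2,-2,-4,-4,4)$. The third matrix is
$$Q_4=\mat{
0&4&0&2&0&-1&0&0\\ 4&0&4&4&-4&0&0&-4\\ 0&4&0&0&0&0&0&0\\ 2&4&0&0&0&-1&0&0\\
0&-4&0&0&-2&-1&0&-2\\ -1&0&0&-1&-1&-2&1&1\\ 0&0&0&0&0&1&-2&0\\
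0&-4&0&0&-2&1&0&-2}.$$
Let $v_1,v_2,\dots$ be the basis to which each matrix refers. The following bases
split these lattices into the orthogonal summands of Theorem \ref{main}.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
Q_{2,2}&U&v_1,\quad v_1+v_2\\
&D_4(2)&v_3-2v_1,\quad v_4,\quad v_5,\quad v_5+v_6\\ \hline
Q_{2,4}&U(2)&-v_2,\quad v_1+v_2\\
&U(4)&v_6,\quad v_5-10v_6\\
&\mat{0&4\\4&4}&-v_4-v_6,\quad -v_1-2v_2+v_3-8v_4-8v_6\\ \hline
Q_4&U&v_1-v_3,\quad v_1-v_3-v_6\\
&U(4)&v_2,\quad v_3\\
&U(4)&2v_1-2v_3-v_5+v_8,\quad -v_1-v_3+v_4-2v_5+2v_6+v_7+v_8\\
&A_1^{\oplus2}&-v_1+2v_3+v_5,\quad v_1-v_3+v_7
\end{array}
$$

\end{document}
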